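\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\dd}{\mathrm{d}}

\title{On the Landau-Zener formula with dephasing: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A two-level system is driven through an avoided crossing while it dephases in its instantaneous energy basis. Fraas and H\"anggli proved that its transition probability is the Landau-Zener exponential plus an explicit incoherent term, with an error proportional to the dephasing strength and quadratic in the driving speed. We give a short proof, based on one Wronskian and on one scalar inequality used twice.
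\end{abstract}

\maketitle

\section{Introduction}

Dephasing damps the coherences between the energy levels of an open system and leaves their populations alone. Once the Hamiltonian is driven, however, coherences are continually generated, and damping them changes the populations as well. For slow driving through an avoided crossing this effect competes with coherent tunneling. The present article is about the formula which accounts for both.

We describe the system by a Lindblad equation \cite{GKS76,L76} in the slow time $s=\epsilon t$, namely $\epsilon\dot\rho=\mathcal{L}_s\rho$ with
\begin{equation}\label{lindbladian}
\mathcal{L}_s\rho=-i[H_s,\rho]-\frac{\gamma_s}{2}[\sqrt{H_s},[\sqrt{H_s},\rho]],
\qquad
H_s=\frac12\begin{pmatrix}s&g\\ g&-s\end{pmatrix}.
\end{equation}
Here $g>0$, $\gamma_s\ge0$ and $\sqrt{H_s}=\sgn(H_s)\sqrt{|H_s|}$. The eigenvalues of $H_s$ are $\pm e_s=\pm\frac12\sqrt{s^2+g^2}$, and $P_s^\pm$ are the associated projections. If $\mathcal{U}_\epsilon(s,s')$ denotes the propagator, the \emph{transition probability} is
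\begin{equation}\label{def_p}
p=\lim_{T\to\infty}\tr\bigl(P_T^+\,\mathcal{U}_\epsilon(T,-T)P_{-T}^-\bigr).
\end{equation}

Its value for $\gamma_s\equiv0$ is classical \cite{L32,Z32}: for every $\epsilon>0$ it equals
\begin{equation}\label{LZ}
p_0=\exp\Bigl(-\frac{\pi g^2}{2\epsilon}\Bigr).
\end{equation}
Avron, Fraas, Graf and Grech \cite{AFGG11} showed that dephasing produces a contribution of order $\epsilon$, which they computed up to $O(\epsilon^2)$. Fraas and H\"anggli \cite{FH17} then proved that the two contributions add:
\begin{equation}\label{FH}
p=\exp\Bigl(-\frac{\pi g^2}{2\epsilon}\Bigr)
+\epsilon\int_{-\infty}^\infty\frac{\gamma_s}{1+\gamma_s^2}\,
\frac{\tr(P_s^-(\dot P_s^+)^2P_s^-)}{e_s}\,\dd s+O(\gamma\epsilon^2),
\end{equation}
where $\gamma=\sup_s\gamma_s$. The factor $\gamma$ in the error is essential, since it makes (\ref{FH}) reduce to (\ref{LZ}) as the dephasing is removed. For related results on finite time intervals see \cite{J22}, which treats general small dissipators, and \cite{JMS20}, which treats a bosonic reservoir.

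The proof in \cite{FH17} is the only one we know of. It rests on an adiabatic theorem for Lindbladians \cite{AFGG12}, formulated through parallel transport and with an explicit second order remainder. That theorem is used to expand the coherent evolution and the dual of the dephasing evolution. The two expansions are inserted into Duhamel's formula, and the nine resulting terms are evaluated or estimated in trace norm.

We prove (\ref{FH}) without an adiabatic theorem, parallel transport or the dual propagator. With the mixing angle as time, the Lindblad equation becomes
\begin{equation*}
z'=\re w,\qquad \beta w'+w=-\beta z,\qquad (0<\theta<\pi),
\end{equation*}
and all the data are contained in one small complex function $\beta(\theta)$. An elementary inequality for the equation $\beta y'+y=f$ shows first that $w$ is small. Applied again, it shows that $w=-\beta$ up to second order. No correction to $z$ and no second order coefficient has to be computed. The derivative of a Wronskian then gives (\ref{FH}), with a single error term. The only result we quote is (\ref{LZ}), which is also an input in \cite{FH17}.

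Several ingredients have precedents. The comparison with the coherent evolution is the idea of \cite{FH17}, and our Wronskian is a scalar version of the Duhamel formula used there. That paper also exploits the fact that the forward and the backward solution each decay at one end of the time axis. Bloch equations in the adiabatic frame are standard, see e.g.\ \cite{RNT16}, and a time reversal symmetry of Bloch equations with dephasing appears in \cite[Appendix A]{J11}. The scalar inequality is the familiar integration by parts of adiabatic theory \cite{K50}, and its first application corresponds to the first order estimate in \cite{AFGG11}.

The argument also compares any two dephasing profiles, as we explain in Section~\ref{sec_extensions}.

\section{Preliminaries}

In this section we rewrite the Lindblad equation, carry out the limit in (\ref{def_p}), and prove the scalar inequality. Throughout, $\gamma_s$ is assumed to be bounded and of class $C^2$, with bounded first and second derivatives. The letter $C$ stands for constants depending only on upper bounds for $g\sup_s|\dot\gamma_s|$ and $g^2\sup_s|\ddot\gamma_s|$.

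\subsection{Bloch equations}

Define $\theta\in(0,\pi)$ by $s=-g\cot\theta$, so that
\begin{equation}\label{angle}
2e_s=\frac{g}{\sin\theta},\qquad \frac{\dd s}{\dd\theta}=\frac{g}{\sin^2\theta}.
\end{equation}
Primes on functions denote derivatives in $\theta$, and dots denote derivatives in $s$. In terms of the Pauli matrices, let
\begin{equation*}
N=P_s^--P_s^+=\cos\theta\,\sigma_z-\sin\theta\,\sigma_x,\qquad B=N'-i\sigma_y.
\end{equation*}
Then $B'=-N$ and $[N,B]=2B$. Since $H_s=-e_sN$ and $\sqrt{H_s}=-\sqrt{e_s}\,N$, cyclicity of the trace gives
\begin{equation*}
\tr(N\mathcal{L}_s\rho)=0,\qquad \tr(B\mathcal{L}_s\rho)=-2e_s(\gamma_s+i)\tr(B\rho).
\end{equation*}
For a state $\rho$ solving the Lindblad equation, set $z=\tr(N\rho)\in\mathbb{R}$ and $w=\tr(B\rho)\in\mathbb{C}$. As $\tr(N'\rho)=\re w$, we obtain
\begin{equation}\label{bloch}
z'=\re w,\qquad w'=-z-\frac{w}{\beta},
\end{equation}
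where
\begin{equation}\label{def_beta}
\beta(\theta)=\frac{\delta\sin^3\theta}{\gamma_s+i},\qquad \delta=\frac{\epsilon}{g^2}.
\end{equation}
The ground state $P_s^-$ corresponds to $(z,w)=(1,0)$, and $\tr(P_s^+\rho)=(1-z)/2$. Note that $\re(1/\beta)\ge0$. Differentiating (\ref{def_beta}), see Appendix~\ref{app}, we find
\begin{equation}\label{beta_bounds}
|\beta|\le\delta\sin^3\theta,\qquad |\beta'|\le C\delta\sin\theta,\qquad |\beta''|\le\frac{C\delta}{\sin\theta}.
\end{equation}

\subsection{The infinite time limit}

Solutions of (\ref{bloch}) satisfy
\begin{equation*}
(z^2+|w|^2)'=-2|w|^2\re(1/\beta)\le0.
\end{equation*}
Hence the real-linear propagator $V(\theta,\alpha)$ of (\ref{bloch}), $0<\alpha\le\theta<\pi$, is a contraction for the Euclidean norm. Let $m_\alpha(\theta)=V(\theta,\alpha)(1,0)$. The right hand side of (\ref{bloch}) equals $(0,-1)$ at the point $(1,0)$, so $\partial_\alpha m_\alpha(\theta)=V(\theta,\alpha)(0,1)$ has norm at most $1$. Therefore $m_\alpha$ converges as $\alpha\to0$ to a solution $m=(z,w)$ of (\ref{bloch}), and
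\begin{equation}\label{convergence}
\|m(\theta)-m_\alpha(\theta)\|\le\alpha,\qquad(\alpha\le\theta<\pi).
\end{equation}
From now on $(z,w)$ is this solution. By the contraction property, and by (\ref{convergence}) at $\theta=\alpha$, it satisfies
\begin{equation}\label{apriori}
|z|\le1,\qquad |w|\le1,\qquad z(0+)=1,\qquad w(0+)=0.
\end{equation}
Since $|z'|\le1$, the function $z$ extends continuously to $\theta=\pi$. The times $-T$ and $T$ correspond to angles $\alpha$ and $\pi-\alpha$. Thus (\ref{convergence}) shows that the limit (\ref{def_p}) exists and that
\begin{equation}\label{p_z}
p=\tfrac12\bigl(1-z(\pi)\bigr).
\end{equation}

\subsection{A scalar inequality}

\begin{lemma}\label{lemma_scalar}
Let $y,f\in C^1((0,\pi);\mathbb{C})$ satisfy $\beta y'+y=f$ and $y(0+)=f(0+)=0$. Then
\begin{equation*}
|y(\theta)|\le2\int_0^\theta|f'(\phi)|\,\dd\phi.
\end{equation*}
\end{lemma}

\begin{proof}
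The difference $v=y-f$ solves $v'=-v/\beta-f'$. Because $\re(1/\beta)\ge0$, variation of constants gives $|v(\theta)|\le|v(\alpha)|+\int_\alpha^\theta|f'|$ for $0<\alpha\le\theta$. Let $\alpha\to0$ and add $|f(\theta)|\le\int_0^\theta|f'|$.
\end{proof}

\section{The Landau-Zener formula with dephasing}

We first estimate the coherence $w$ and then prove the main result, Theorem~\ref{main}. A subscript $0$ refers to the case $\gamma_s\equiv0$. In particular $\beta_0=-i\delta\sin^3\theta$, and $(z_0,w_0)$ is the corresponding solution.

\subsection{The coherence}

\begin{lemma}\label{lemma_coherence}
For all $\delta>0$ and $0<\theta<\pi$,
\begin{equation*}
|w+\beta|\le C\delta^2\theta^3,\qquad |w_0|\le C\delta\theta^3.
\end{equation*}
\end{lemma}

\begin{proof}
By (\ref{bloch}) we have $\beta w'+w=-\beta z$. Lemma~\ref{lemma_scalar}, together with (\ref{beta_bounds}) and (\ref{apriori}), yields
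\begin{equation*}
|w(\theta)|\le2\int_0^\theta(|\beta'|+|\beta|)\,\dd\phi\le C\delta\theta^2.
\end{equation*}
For $\gamma_s\equiv0$ we have $|\beta_0'|\le3\delta\theta^2$, and the same integral gives the claim about $w_0$.

Next, $y=w+\beta$ solves an equation of the same type,
\begin{equation*}
\beta y'+y=\beta h,\qquad h=1-z+\beta'.
\end{equation*}
From $z'=\re w$, the bound on $w$ just obtained, and (\ref{beta_bounds}), we get $|h|\le C\delta\theta$ and $|h'|\le C\delta/\sin\theta$. Hence $|(\beta h)'|\le C\delta^2\theta^2$. Both $y$ and $\beta h$ vanish at $0+$, so Lemma~\ref{lemma_scalar} gives $|y|\le C\delta^2\theta^3$.
\end{proof}

\subsection{The transition probability}

\begin{theorem}[Fraas and H\"anggli \cite{FH17}]\label{main}
Suppose that $\gamma_s\ge0$, $\dot\gamma_s$ and $\ddot\gamma_s$ are continuous and bounded, and let $\gamma=\sup_s\gamma_s$. For every $\epsilon>0$ the limit (\ref{def_p}) exists, and
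\begin{equation}\label{main_formula}
p=\exp\Bigl(-\frac{\pi g^2}{2\epsilon}\Bigr)
+\epsilon\int_{-\infty}^\infty\frac{\gamma_s}{1+\gamma_s^2}\,
\frac{\tr(P_s^-(\dot P_s^+)^2P_s^-)}{e_s}\,\dd s+R
\end{equation}
with
\begin{equation*}
|R|\le\frac{C\epsilon^2}{g^4}\int_{-\infty}^\infty\frac{g\,\gamma_s}{s^2+g^2}\,\dd s
\le\frac{\pi C}{g^4}\,\gamma\epsilon^2.
\end{equation*}
The constant $C$ depends only on upper bounds for $g\sup_s|\dot\gamma_s|$ and $g^2\sup_s|\ddot\gamma_s|$.
\end{theorem}

\begin{proof}
Reflect the coherent solution by setting $\check z(\theta)=z_0(\pi-\theta)$ and $\check w(\theta)=w_0(\pi-\theta)$. Since $\beta_0(\pi-\theta)=\beta_0(\theta)$, these functions satisfy
\begin{equation*}
\check z'=-\re\check w,\qquad \check w'=\check z+\frac{\check w}{\beta_0}.
\end{equation*}
Consider the Wronskian
\begin{equation*}
J=z\check z-\re(w\check w).
\end{equation*}
By (\ref{apriori}) its boundary values are $J(0+)=z_0(\pi)$ and $J(\pi-)=z(\pi)$. So by (\ref{p_z}),
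\begin{equation}\label{J_boundary}
p-p_0=-\tfrac12\bigl(J(\pi-)-J(0+)\bigr).
\end{equation}
In the derivative of $J$ the terms containing $z$ or $\check z$ cancel, and we are left with
\begin{equation}\label{J_derivative}
J'=\nu\re(w\check w),\qquad
\nu=\frac1\beta-\frac1{\beta_0}=\frac{\gamma_s}{\delta\sin^3\theta}.
\end{equation}

We now replace $w\check w$ by $\beta\beta_0$. Lemma~\ref{lemma_coherence}, applied with and without dephasing, gives
\begin{equation}\label{product}
\begin{aligned}
|w\check w-\beta\beta_0|&\le|w+\beta|\,|\check w|+|\beta|\,|\check w+\beta_0|\\
&\le C\delta^3\theta^3(\pi-\theta)^3\le C\delta^3\sin^3\theta,
\end{aligned}
\end{equation}
where we used $\theta(\pi-\theta)\le\frac{\pi^2}{2}\sin\theta$. Moreover $\nu\beta\beta_0=\beta_0-\beta$ and $\re\beta_0=0$. Hence
\begin{equation*}
|J'+\re\beta|\le C\delta^2\gamma_s.
\end{equation*}
Integrating and using (\ref{J_boundary}), we arrive at
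\begin{equation}\label{result_angle}
\Bigl|\,p-p_0-\frac12\int_0^\pi\re\beta\,\dd\theta\,\Bigr|\le C\delta^2\int_0^\pi\gamma_s\,\dd\theta.
\end{equation}

This is the claim, written in the variable $\theta$. Indeed, $p_0$ is given by (\ref{LZ}), and $\dot\theta=g/(s^2+g^2)$. Furthermore $\dot P_s^+=-\dot\theta N'/2$ and $(N')^2=1$, so $\tr(P_s^-(\dot P_s^+)^2P_s^-)=\dot\theta^2/4$. By (\ref{angle}) we have $\sin^3\theta=g^2\dot\theta/(2e_s)$, and therefore
\begin{equation*}
\frac12\re\beta\,\dd\theta
=\frac{\epsilon}{2g^2}\,\frac{\gamma_s}{1+\gamma_s^2}\,\sin^3\theta\,\dd\theta
=\epsilon\,\frac{\gamma_s}{1+\gamma_s^2}\,\frac{\dot\theta^2}{4e_s}\,\dd s.\qedhere
\end{equation*}
\end{proof}

\section{Extensions}\label{sec_extensions}

The evolution used for comparison need not be coherent. Replacing it by a second dephasing evolution shows that the remainder is Lipschitz in the dephasing profile.

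\begin{proposition}
Let $\gamma_s$ and $\tilde\gamma_s$ satisfy the hypotheses of Theorem~\ref{main}, with common bounds on their derivatives, and let $R$ and $\tilde R$ be the respective remainders in (\ref{main_formula}). Then for $\epsilon\le g^2$,
\begin{equation*}
|R-\tilde R|\le\frac{C\epsilon^2}{g^4}\int_{-\infty}^\infty\frac{g\,|\gamma_s-\tilde\gamma_s|}{s^2+g^2}\,\dd s.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\tilde\beta$ and $\tilde p$ belong to $\tilde\gamma_s$. Let $(z_1,w_1)$ and $p_1$ belong to the reflected profile $\tilde\gamma_{-s}$, whose coefficient in (\ref{bloch}) is $\tilde\beta(\pi-\theta)$. Define $\check z$, $\check w$ and $J$ as before, but from $(z_1,w_1)$. Then (\ref{J_boundary}) holds with $p_1$ in place of $p_0$, and (\ref{J_derivative}) holds with
\begin{equation*}
\nu=\frac1\beta-\frac1{\tilde\beta}=\frac{\gamma_s-\tilde\gamma_s}{\delta\sin^3\theta}.
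\end{equation*}
The special case $\gamma_s=\tilde\gamma_s$ has $J'=0$, which proves $p_1=\tilde p$. In the general case Lemma~\ref{lemma_coherence} gives $|\check w+\tilde\beta|\le C\delta^2(\pi-\theta)^3$, and thus $|\check w|\le C\delta(\pi-\theta)^3$ because $\delta\le1$. So (\ref{product}) holds with $\tilde\beta$ in place of $\beta_0$, whence
\begin{equation*}
|J'+\re(\beta-\tilde\beta)|\le C\delta^2|\gamma_s-\tilde\gamma_s|.
\end{equation*}
Integration over $(0,\pi)$ completes the proof.
\end{proof}

\appendix
\section{Derivatives of $\beta$}\label{app}

Write $\beta=\delta\mu\sin^3\theta$ with $\mu=(\gamma_s+i)^{-1}$. Then $|\mu|\le1$, $|\dot\mu|\le|\dot\gamma_s|$ and $|\ddot\mu|\le|\ddot\gamma_s|+2\dot\gamma_s^2$. By (\ref{angle}),
\begin{align*}
\beta'/\delta&=3\mu\sin^2\theta\cos\theta+g\dot\mu\sin\theta,\\
\beta''/\delta&=\mu\,(6\sin\theta\cos^2\theta-3\sin^3\theta)+4g\dot\mu\cos\theta+\frac{g^2\ddot\mu}{\sin\theta},
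\end{align*}
and (\ref{beta_bounds}) follows.

\end{document}
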